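\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\Ql{{\mathbb Q_\ell}}
\newcommand\Gm{{\mathbb G_m}}
\newcommand\bS{{\mathbb S}}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\bL{{\mathbf L}}
\newcommand\bX{{\mathbf X}}
\newcommand\bY{{\mathbf Y}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cO{{\mathcal O}}
\newcommand\cW{{\mathcal W}}
\newcommand\fd{{\mathfrak d}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fs{{\mathfrak s}}
\newcommand\fu{{\mathfrak u}}
\newcommand\fw{{\mathfrak w}}
\newcommand\MTM{{\mathsf{MTM}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Eis}{Eis}
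\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\reg}{reg}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Modular curves and the motivic Lie algebra of $\Z[\bmu_N]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motivic Lie algebra of a ring of cyclotomic integers is free, but Goncharov showed that its generators can satisfy quadratic relations when they act on the fundamental group of $\Gm-\bmu_N$. Brown proposed to look for cyclotomic mixed Tate motives in the relative completions of modular groups. We prove the associated graded form of this proposal in every level $N\ge5$ and every degree. The graded Lie algebra of the $\ell$-adic Galois action on the relative completion of the fundamental groupoid of $Y_1(N)$ has the free motivic Lie algebra of $\Z[\bmu_N]$ as a canonical quotient.

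In particular, arbitrary lifts of the motivic generators act freely, including those dual to units. The Kummer classes of the primes dividing $N$ can be added after multiplying the level by one prime. The proof uses Eisenstein classes whose residues lie over the cusp $0$ of $X_0(N)$ and evaluates them at the cusp $\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge5$, let $F=\Q(\bmu_N)$, and fix an odd prime $\ell$. This paper concerns the problem of finding one geometric object of level $N$ which sees the whole motivic Galois group of $\Z[\bmu_N]$. The traditional candidate is $\Gm-\bmu_N$, and it is known to fail. We study the modular curve $Y_1(N)$.

\subsection{Mixed Tate motives}

For a set $S$ of primes dividing $N$, let $\Gamma_S\subset F^\times\otimes\Q$ be spanned by $\Z[\bmu_N]^\times$ and $S$. Let $\MTM_{N,S}$ be the category of mixed Tate motives over $F$ whose Kummer subquotients have classes in $\Gamma_S$ \cite[\S1]{DG}. For $S=\emptyset$ this is the category of mixed Tate motives over $\Z[\bmu_N]$. When $S$ consists of all primes dividing $N$, it contains the fundamental groupoid of $\Gm-\bmu_N$. If moreover only one prime of $F$ lies over each $p\mid N$, it is the whole category of mixed Tate motives over $\Z[\bmu_N,1/N]$.

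Let $\cK$ be the prounipotent radical of the tannakian group of $\MTM_{N,S}$ at the $\ell$-adic fiber functor. Its Lie algebra $\fk=\fk_{N,S}$ is free.

The motivic Galois group acts faithfully on the fundamental groupoid of $\Gm-\bmu_N$ for $N=2,3,4,8$ by Deligne \cite{De}, who also treats a variant for $N=6$. Brown \cite{Br1} proved this for $N=1$, and Hirose \cite{Hi} for all powers of $2$ and $3$. For primes $N\ge5$ it is false, as Goncharov \cite{Go} found quadratic relations between the generators of weight one. For primes $N\ge11$ some of these come from cusp forms and remain nonzero in $\fk_{N,\emptyset}$. To study such relations, Hopper \cite{Ho} realized the generators of weight at least two by Eisenstein derivations on the fundamental group of the Tate curve minus $\bmu_N$, extending the level one work of Hain and Matsumoto \cite{HM}.

\subsection{The Galois Lie algebra of $Y_1(N)$}

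We pass from the Tate curve to the base of the family. Let $\cW$ be the prounipotent radical of the proalgebraic completion over $\Ql$ of $G_F=\mathrm{Gal}(\overline\Q/F)$, and let $\fw=\Lie\cW$. Realization gives a surjection
$$
\pi:\fw\longrightarrow\fk .
$$
The group $\cW$ also acts on the relative completion of the fundamental groupoid of $Y_1(N)$, based at the cusps. Let $\cW_N$ be the quotient that acts faithfully, and put $\fg_N=\Lie\cW_N$. Write $L^\bullet$ for the lower central series and $\Gr$ for its associated graded.

Call $S$ {\em admissible} if, for each $p\in S$ with $p^e\,\|\,N$, the group $(\Z/p^e)^\times$ is generated by $-1$ and the other primes dividing $N$. The empty set is always admissible.

\begin{bigtheorem}\label{thm:main}
Let $N\ge5$ and let $S$ be admissible. Then $\Gr\pi$ factors through $\Gr\fg_N$:
$$
\Gr\fw\longrightarrow\Gr\fg_N\longrightarrow\Gr\fk_{N,S}.
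$$
Thus the free Lie algebra $\Gr\fk_{N,S}$ is a canonical quotient of $\Gr\fg_N$.
\end{bigtheorem}

The rings $\cO(\cK)$ and $\cO(\cW_N)$ are Hopf subalgebras of $\cO(\cW)$. The first consists of framed mixed Tate motives, and the second is the $\ell$-adic counterpart of the ring of unipotent multiple modular values of level $N$. Let $C_\bullet$ be the coradical filtration, which measures the length of an iterated extension.

\begin{bigtheorem}\label{thm:cons}
Let $N\ge5$ and let $S$ be admissible.
\begin{enumerate}
\item Any elements of $\fw$ with linearly independent images in $H_1(\fk)$ generate a free Lie algebra in $\fg_N$. For every continuous Lie algebra section of $\pi$, the resulting action of $\fk$ on the relative completion is faithful.
\item For every $d\ge1$, each element of $C_d\cO(\cK)$ is congruent modulo $C_{d-1}\cO(\cW)$ to an element of $C_d\cO(\cW_N)$.
\item If $L^3\fk$ acts trivially on an object of $\MTM_{N,S}$, then its $\ell$-adic realization lies in the tannakian category generated by the relative completion.
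\end{enumerate}
\end{bigtheorem}

For $N\ge11$ prime and $S=\emptyset$, all of these statements fail if $Y_1(N)$ is replaced by $\Gm-\bmu_N$. The condition on $S$ can always be met by a small change of level.

\begin{bigtheorem}\label{thm:level}
For every $N\ge1$ there are infinitely many primes $q$ such that Theorems \ref{thm:main} and \ref{thm:cons} hold for the curve $Y_1(Nq)$ and the category $\MTM_{Nq,S}$, where $S$ is the set of all primes dividing $N$.
\end{bigtheorem}

Brown \cite[\S1.4]{Br2} expressed the hope that relative completions give a modular construction of mixed Tate motives over cyclotomic fields. In level $N$ the full statement would be that $\pi$ itself factors through $\fg_N$. We fall short of this. In Theorem \ref{thm:cons}(2) the terms of lower length may involve motives of cusp forms, and we do not remove them when $d\ge3$.

\subsection{Earlier work and method}

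The closest result is Brown's freeness theorem for $\mathrm{SL}_2(\Z)$ \cite[Thm.~1.2]{Br2}, which also covers generators attached to cusp forms. We use his decomposition of a Galois derivation into a geometric and an arithmetic part, and his inertial condition. For a Tate generator of weight at least two the geometric part dominates, and this gives freeness. In higher level there are also generators of weight one, dual to units. Their two parts have the same size, and they are the ones that occur in Goncharov's relations.

We therefore make the arithmetic part vanish. Modular units with divisor over the cusp $0$ of $X_0(N)$ have trivial leading coefficients at all cusps over $0$, while their values at $\infty$ span the units of $F$. The asymmetry between these two sets of cusps is familiar from Sharifi's work \cite{Sh}. Here it does in characteristic zero what reduction modulo $2$ or $3$ does in Deligne's argument \cite{De}. The primes in $S$ need one more cusp each, together with an estimate for Euler factors. The realization of single cyclotomic extensions by cusps goes back to Anderson and Harder, and we use it in the form proved by Huber and Kings \cite{HK}.

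In a different direction, Kupers, Rudenko and Sierra \cite{KRS} relate mixed Tate motives over any number field to multiple polylogarithms at arbitrary algebraic points.

\subsection{Outline}

Sections 2--4 fix notation and recall what is needed about mixed Tate motives and relative completion. Section 5 computes the Galois action to first order on a quotient of the relative completion. Section 6 evaluates Eisenstein classes and modular units at the cusps. Theorem \ref{thm:main} is proved in Section 7, and Theorems \ref{thm:cons} and \ref{thm:level} in Section 8.

\section{Notation and conventions}

Put $\zeta=e^{2\pi i/N}$. Dirichlet characters modulo $N$ vanish on non-units, and $L(s,\chi)=\sum_{j\ge1}\chi(j)j^{-s}$ is the corresponding, possibly imprimitive, series.

Lie algebras are over $\Ql$ and are complete. Free Lie algebras $\bL(V)$, tensor products, ideals and subalgebras are understood in the completed sense. The adjoint action of an element $t$ of the tensor algebra $T(V)$ on $y\in\bL(V)$ is written $t\cdot y$. The bracket of a semidirect product $\Der\fu\ltimes\fu$ is
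\begin{equation}\label{eqn:bracket}
[(z,u),(z',u')]=\big([z,z'],\ z(u')-z'(u)+[u,u']\big).
\end{equation}

The Lie algebra $\fw$ acts trivially on semisimple Galois representations. Hence an extension $x$ of $A$ by $B$, with $A$ and $B$ semisimple, defines a map
$$
H_1(\fw)\to\Hom(A,B),\qquad w\mapsto x(w).
$$
This identifies $\Ext^1_{G_F}(A,B)$ with the space of continuous equivariant maps of this kind. We fix a generator of $\Ql(1)$ and omit Tate twists when only $\fw$ acts. An element $x\in F^\times\otimes\Q$ thus gives a linear form $x(w)$ through its Kummer class.

\section{Review of mixed Tate motives}

\subsection{Extensions}

In $\MTM_{N,S}$ the group $\Ext^1(\Q,\Q(m))$ is $\Gamma_S$ for $m=1$. For $m\ge2$ it is $K_{2m-1}(F)\otimes\Q$, which has dimension $\varphi(N)/2$ by Borel \cite{Bo}. All higher extension groups vanish \cite{DG}. Therefore
$$
\Gr\fk=\bL(H_1(\fk)),\qquad H_1(\fk)=\prod_{m\ge1}\Hom\big(\Ext^1(\Q,\Q(m)),\Ql\big).
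$$
We say that the $m$th factor has {\em weight} $m$.

By Soul\'e \cite{So}, the map $K_{2m-1}(F)\otimes\Ql\to H^1(G_F,\Ql(m))$ is an isomorphism for $m\ge2$. The Kummer map is injective on $\Gamma_S\otimes\Ql$. So $H_1(\fw)\to H_1(\fk)$ is surjective, and hence so is $\pi$.

\subsection{Cyclotomic elements}

For $m\ge2$ and $1\ne\eta\in\bmu_N$, let $c_m(\eta)\in K_{2m-1}(F)\otimes\Q$ be Beilinson's cyclotomic element. These elements are Galois equivariant, and the regulator of $c_m(\eta)$ is $\Li_m(\eta)$ modulo $(2\pi i)^m\mathbb R$. The $\ell$-adic realization of $c_m(\eta)$ is the Soul\'e--Deligne element, up to a nonzero factor independent of $\eta$ \cite[\S9]{HW}. Put
$$
c_1(\eta)=(1-\eta)^{-1}\quad(\eta\neq1),\qquad
c_m(1)=\frac1{N^{1-m}-1}\sum_{\eta\ne1}c_m(\eta)\quad(m\ge2).
$$
The regulator extends to a $\C$-linear form with
$$
\reg c_m(\eta)=\tfrac12\big(\Li_m(\eta)-(-1)^m\Li_m(\eta^{-1})\big).
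$$
By the distribution relation this also holds for $\eta=1$ and $m\ge2$.

For a function $\psi$ on $\Z/N$ put $\hat\psi(j)=\sum_t\psi(t)\zeta^{jt}$. Let $\Psi_m$ be the space of $\psi:\Z/N\to\Q$ such that $\hat\psi$ vanishes on non-units and $\psi(-t)=(-1)^{m-1}\psi(t)$. When $m=1$ we also require $\psi(0)=0$. A basis of $\Psi_m\otimes\C$ is given by
$$
\psi_\chi(t)=\frac1N\sum_a\chi(a)\zeta^{-at},\qquad \hat\psi_\chi=\chi .
$$
Here $\chi$ runs over the characters with $\chi(-1)=(-1)^{m-1}$, and the trivial character is omitted when $m=1$. In additive notation, set $c_m(\psi)=\sum_t\psi(t)c_m(\zeta^t)$.

\begin{lemma}\label{lem:cyc}
For every $m\ge1$, the map $c_m$ is an isomorphism of $\Psi_m$ onto $K_{2m-1}(\Z[\bmu_N])\otimes\Q$.
\end{lemma}

\begin{proof}
The element $c_m(\psi_\chi)$ lies in the $\chi$-eigenspace of $\mathrm{Gal}(F/\Q)$, and its regulator is $L(m,\chi)\ne0$. So these elements are linearly independent. The ideals $(1-\eta)$ are Galois invariant, so $c_1(\psi_\chi)$ has trivial valuations when $\chi\ne1$. The dimensions agree by the theorems of Dirichlet and Borel.
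\end{proof}

\section{The relative completion of $Y_1(N)$}

\subsection{Cusps}

Let $Y=Y_1(N)_F$ classify pairs $(E,P)$ with $P$ of order $N$. Let $\mathbb H$ be the rational Tate module of the universal curve, and let $\bS^n$ be its $n$th symmetric power.

A pair $(x,y)\in(\Z/N)^2$ of order $N$ gives the point $P=\zeta^xq^{y/N}$ of the Tate curve, and hence a cusp. The cusps are the classes of such pairs under $\pm1$ and $(x,y)\mapsto(x+y,y)$. Put
$$
\infty=(1,0),\qquad o=(0,1),\qquad Z_0=\{\text{cusps with }y\in(\Z/N)^\times\}.
$$
The set $Z_0$ has $\varphi(N)/2$ elements.

Choose a pair for each cusp $c$. The Tate curve then gives a base point of $Y$, also written $c$, with values in the field of Puiseux series in $q$ over $\overline\Q$. The group $G_F$ acts on the coefficients. The fiber of $\mathbb H$ at $c$ is the split representation $\Ql\bX\oplus\Ql(1)\bY$. Since $N\ge5$, the local monodromy is unipotent. Its logarithm is a nonzero multiple of $\bY\partial/\partial\bX$.

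For $g\in\cO(Y)^\times\otimes\Q$, let $\lead_cg\in F^\times\otimes\Q$ be the leading coefficient of its $q$-expansion at $c$.

\subsection{Cohomology}

Put $H_n=H^1(Y_{\overline\Q},\bS^n)$. By the Manin--Drinfeld argument, Hecke operators split $H_n$ into the parabolic cohomology and a sum of copies of $\Ql(-1)$. After extension of scalars, the parabolic part is a direct sum of twists of the representations attached to newforms. These are irreducible over $\Q$ \cite{Ri}. Therefore $H_n$ is a semisimple $G_F$-module. By duality, so is $H^1_c(Y_{\overline\Q},\bS^n)$.

\subsection{Relative completion}

Consider the tannakian category of lisse $\Ql$-sheaves on $Y_{\overline\Q}$ that are iterated extensions of the $\bS^n$. Let $\cG_{c,c'}$ be the scheme of tensor isomorphisms between the fiber functors at the cusps $c$ and $c'$. These schemes form the {\em relative completion} of the fundamental groupoid.

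The ring $\cO(\cG_{c,c'})$ consists of matrix coefficients, which are continuous functions on the \'etale path torsor. Bounding $n$ and the length of the iterated extension exhibits it as a union of finite dimensional continuous representations of $G_F$. So $\fw$ acts on the groupoid, compatibly with composition.

The group $\cG=\cG_{o,o}$ is an extension of $\mathrm{SL}_2$ by a prounipotent group, whose Lie algebra we call $\fu$. Since $Y$ is an affine curve, $\fu$ is free, and
\begin{equation}\label{eqn:V}
V:=H_1(\fu)=\prod_{n\ge0}H_n^\vee\otimes S^n .
\end{equation}
Here $S^n$ is the space of forms of degree $n$ in $\bX,\bY$. See \cite[\S3]{Ha} for these facts. By semisimplicity, $\fw$ acts trivially on $\mathfrak{sl}_2$ and on $V$.

\section{The Galois action to first order}

\subsection{Geometric and arithmetic parts}

Choose a Levi subalgebra $\fs\cong\mathfrak{sl}_2$ of $\Lie\cG$. Let $e=\bX\partial/\partial\bY$ and $f=\bY\partial/\partial\bX$ in $\fs$. For each cusp choose $\gamma_c\in\cG_{o,c}(\Ql)$ matching the bases $\bX,\bY$ at its two ends, with $\gamma_o=1$. We use these paths to identify every $\cG_{c,c'}$ with $\cG$.

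Let $w\in\fw$. It acts on $\Lie\cG$ by a derivation $\delta$ with values in $\fu$. Since $H^1(\fs,\fu)=0$, we can write
$$
\delta=z+\ad u_o,\qquad u_o\in\fu,\quad z(\fs)=0 .
$$
Then $z$ is an $\fs$-equivariant derivation of $\fu$. We also have $w(\gamma_c)=a_c\gamma_c$ for some $a_c\in\fu$. Put $u_c=u_o-a_c$. On the dual of $\cO(\cG_{c,c'})$, the element $w$ now acts by
$$
g\longmapsto z(g)+u_cg-gu_{c'} .
$$
The tuple $(z,(u_c)_c)$ lies in the Lie algebra
$$
\fd=\Der_\fs\fu\ltimes\prod_c\fu .
$$
It is unique modulo the ideal $\mathfrak i$ of tuples $(-\ad v,(v)_c)$ with $v\in\fu^\fs$. We obtain a homomorphism $\fg_N\to\fd/\mathfrak i$.

Let $F^d\fd$ consist of the tuples with $z(\fu)\subset L^{d+1}\fu$ and all $u_c\in L^d\fu$. Since $\fw$ acts trivially on $V$, its image lies in $F^1$. Hence there is a graded homomorphism
\begin{equation}\label{eqn:gr}
\Gr\fg_N\longrightarrow\Big(\Der_\fs\bL(V)\ltimes\prod_c\bL(V)\Big)\Big/\bL(V)^\fs .
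\end{equation}

Let $\bar u_c\in V$ be the class of $u_c$, with components $\bar u_c^{(n)}$ in \eqref{eqn:V}. The map $\fu^\fs\to V^\fs=H_0^\vee$ is surjective, so we may and do normalize by $\bar u_o^{(0)}=0$. Then each $\bar u_c$ is a linear function of $w$.

\begin{lemma}\label{lem:head}
The following hold, with signs that do not depend on $c$, $x$, $g$ or $w$.
\begin{enumerate}
\item Let $n\ge1$ and $x\in H^1(Y,\bS^n(1))$. Let $\alpha\in H_n$ be its geometric class, and let $x_c\in H^1(G_F,S^n(1))$ be its restriction to the base point $c$. Then $\langle\alpha,\bar u_c\rangle=\pm x_c(w)$.
\item If $\alpha\in H_0$ is the class of a unit $g$, then $\langle\alpha,\bar u_c\rangle=\pm(\lead_cg/\lead_og)(w)$.
\item For all $n\ge0$, the element $\bar u_c$ annihilates the parabolic part of $H_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\ge1$. The relative cohomology $H^1(Y_{\overline\Q},c;\bS^n)$ is the space of cocycles on $\Lie\cG_{c,c}$ with values in $S^n$. It is an extension of $H_n$ by the space $S^n$ of coboundaries. Represent $\alpha\in H_n$ by the cocycle $\phi$ that vanishes on $\fs$. For $s\in\fs$,
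$$
(w\phi)(s)=-\phi([u_c,s])=s\cdot\phi(u_c).
$$
So $w\phi$ is the coboundary of $\phi(u_c)=\langle\alpha,\bar u_c\rangle$. As $w$ kills coboundaries, this holds for any cocycle representing $\alpha$.

A cocycle on $\pi_1(Y_{\overline\Q},c)\rtimes G_F$ representing $x$ restricts to such a cocycle $\phi$. For $\sigma\in G_F$, the difference $\sigma\phi-\phi$ is, up to sign, the coboundary of $x_c(\sigma)$. This gives (1).

For $n=0$ we have $\bar u_c^{(0)}=-\bar a_c^{(0)}$. So $\bar u_c^{(0)}$ describes the action of $w$ on $H^1(Y_{\overline\Q},\{o,c\})$. Comparing $\ell$-power roots of $g$ at the two base points gives (2).

Each base point factors through the punctured formal neighborhood of its cusp. Hence $H^1_c(Y_{\overline\Q},\bS^n)\to H_n$ lifts equivariantly to the relative cohomology groups above. Its image is the parabolic part, and $w$ kills $H^1_c$. This gives (3).
\end{proof}

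\subsection{The lowest weight quotient}

Put
$$
\bar V=V/eV=\prod_{n\ge0}H_n^\vee ,
$$
where the projection takes the coefficient of $\bY^n$. An $\fs$-equivariant derivation of $\bL(V)$ sends $eV$ into $e\bL(V)$, which lies in the ideal generated by $eV$. It therefore induces a derivation of $\bL(\bar V)$, and this preserves the grading by $n$.

The image of $\bL(V)^\fs$ in $\bL(\bar V)$ is $\bL(H_0^\vee)$, the part with $n=0$. The tuples whose entry at $o$ has no component in $\bL(H_0^\vee)$ form a subalgebra by \eqref{eqn:bracket}. It is a complement to the tuples $(-\ad v,(v)_c)$ with $v\in\bL(H_0^\vee)$. Thus \eqref{eqn:gr} induces a homomorphism
\begin{equation}\label{eqn:low}
\Gr\fg_N\longrightarrow\Der\bL(\bar V)\ltimes\prod_c\bL(\bar V).
\end{equation}
In degree one it is $w\mapsto(\bar z,(\bar u_c)_c)$, where $\bar z$ is induced by the quadratic part $z_1:V\to\Lambda^2V$ of $z$.

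Write the logarithm of the local monodromy at $c$ as
$$
T_c=h_cf+n_c\in\Lie\cG,\qquad h_c\ne0,\quad n_c\in\fu .
$$
Define $r_{n,c}\in H_n^\vee$ by $\bar n_c\equiv\sum_nr_{n,c}\bX^n\bmod fV$. This is the residue at $c$. The $r_{n,c}$ span the annihilator $\bar V^{\rm eis}\subset\bar V$ of the parabolic cohomology. By the localization sequence, the only linear relation among them is $\sum_cr_{0,c}=0$.

\begin{lemma}\label{lem:inertia}
For all $n\ge0$ and all cusps $c$,
$$
\bar z(r_{n,c})=[r_{n,c},\bar u_c^{(0)}].
$$
\end{lemma}

\begin{proof}
The element $T_c$ spans a copy of $\Ql(1)$, so it is killed by $w$, which acts on $\Lie\cG_{c,c}$ as $z+\ad u_c$. Thus
$$
h_c[f,u_c]=z(n_c)+[u_c,n_c].
$$
Modulo $L^2\fu$ this says that $f\bar u_c=0$. Splitting $\fu/L^3\fu$ equivariantly for $\fs$, we also get
$$
z_1(\bar n_c)+[\bar u_c,\bar n_c]\in f\,\Lambda^2V .
$$
The operator $z_1+\ad\bar u_c$ commutes with $f$. So we may replace $\bar n_c$ here by $\sum_jr_{j,c}\bX^j$.

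Multiplication of polynomials defines an $\fs$-equivariant map
$$
\mu_n:V\otimes V\longrightarrow\Big(\bigoplus_{i+j=n}H_i^\vee\otimes H_j^\vee\Big)\otimes S^n .
$$
Apply $\mu_n$ and take the coefficient of $\bX^n$. This kills the image of $f$.

By Schur's lemma, $\mu_nz_1(r_{j,c}\otimes s)$ vanishes for $j\ne n$. For $j=n$ it equals $\bar z(r_{n,c})\otimes s$, as one sees by taking $s=\bY^n$. Since $f\bar u_c=0$, each $\bar u_c^{(i)}$ is a multiple of $\bY^i$. So only $i=0$ contributes to the coefficient of $\bX^n$ in the second term. We obtain $\bar z(r_{n,c})+[\bar u_c^{(0)},r_{n,c}]=0$.
\end{proof}

\subsection{A choice of poles}

For $p\in S$ write $N=p^eN'$ with $p\nmid N'$. Let $b_p$ be the cusp $(1,y)$ with $y\equiv0\bmod p^e$ and $y\equiv1\bmod N'$. Put
$$
Z=Z_0\cup\{b_p\mid p\in S\}.
$$
Let $A=\prod_nA_n$ be the quotient of $\bar V^{\rm eis}$ by the $r_{0,c}$ with $c\notin Z$ and the $r_{n,c}$ with $n\ge1$ and $c\notin Z_0$.

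By Lemmas \ref{lem:head}(3) and \ref{lem:inertia}, the $\bar u_c$ lie in $\bar V^{\rm eis}$, and $\bar z$ preserves both $\bL(\bar V^{\rm eis})$ and the kernel of its map to $\bL(A)$. These properties pass to brackets, and $\Gr\fg_N$ is generated in degree one. Keeping only the entry at $\infty$ in \eqref{eqn:low}, we get the following.

\begin{prop}\label{prop:rho}
Let $\xi_c(w)\in A_0$ be the image of $\bar u_c^{(0)}$, and let $h(w)\in A$ be the image of $\bar u_\infty$. There is a homomorphism
$$
\rho:\Gr\fg_N\longrightarrow\Der\bL(A)\ltimes\bL(A)
$$
given in degree one by $\rho(w)=(D_w,h(w))$, where $D_w(r_{n,c})=[r_{n,c},\xi_c(w)]$. \qed
\end{prop}

We call $h(w)$ the {\em head} of $w$. Its component in $A_0$ is $\xi_\infty(w)$.

\section{Values at the cusps}

\subsection{Eisenstein classes}

Let $n\ge1$. A nonzero $N$-torsion section $u$ of the universal curve over $Y(N)$ has an Eisenstein class $\Eis^n(u)\in H^1(Y(N),\bS^n(1))$. These classes are permuted by $\mathrm{GL}_2(\Z/N)$.

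\begin{theorem}[Beilinson--Levin, Huber--Kings; {\cite[Thm.~1.4.5]{HK}, \cite[\S1]{Ki}}]\label{thm:HK}
Let $x=\sum_u\nu(u)\Eis^n(u)$ with $\nu(u)\in\Q$. At a given cusp write $u=\zeta^{b(u)}q^{a(u)/N}$ with $0\le a(u)<N$. Up to a nonzero factor independent of $\nu$, the residue of $x$ there is
$$
\sum_u\nu(u)B_{n+2}(a(u)/N).
$$
If it vanishes, the restriction of $x$ to the base point is, again up to such a factor, the realization of
$$
\sum_{a(u)=0}\nu(u)\,c_{n+1}(\zeta^{b(u)})\,\bY^n .
$$
\end{theorem}

\begin{prop}\label{prop:high}
For $n\ge1$, the component of $h(w)$ in $A_n$ depends only on the image of $w$ in the weight $n+1$ part of $H_1(\fk)$. It identifies that part with $A_n$.
\end{prop}

\begin{proof}
Put $\Eis^n(0)=(N^{-n}-1)^{-1}\sum_{u\ne0}\Eis^n(u)$. By the distribution relation for Bernoulli polynomials and the definition of $c_{n+1}(1)$, Theorem \ref{thm:HK} remains true when $u=0$ is allowed.

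For $\psi\in\Psi_{n+1}$ let $x_\psi=\sum_t\psi(t)\Eis^n(tP)$. It descends to $Y$. By the Fourier series of $B_{n+2}$, its residue at the cusp $(x,y)$ is a nonzero multiple of
$$
\sum_{j\ne0}\hat\psi(jy)\,j^{-n-2}.
$$
For $\psi=\psi_\chi$ this equals $2\chi(y)L(n+2,\chi)$. So the residues of $x_\psi$ vanish outside $Z_0$, and all systems of residues on $Z_0$ occur. Hence $\psi\mapsto x_\psi$ identifies $\Psi_{n+1}\otimes\Ql$ with the dual of $A_n$.

By Theorem \ref{thm:HK} and Lemma \ref{lem:head}(1), the pairing of $x_\psi$ with $h(w)$ is a fixed nonzero multiple of $c_{n+1}(\psi)(w)$. Lemma \ref{lem:cyc} completes the proof.
\end{proof}

\subsection{Modular units}

For a set $T$ of cusps let $\Div^0(T)$ be the space of rational divisors of degree zero on $T$. By the Manin--Drinfeld theorem, each such divisor $D$ is the divisor of some $g_D\in\cO(Y)^\times\otimes\Q$. Define
$$
\{D,D'\}=\prod_c(\lead_cg_D)^{D'(c)}\in F^\times\otimes\Q .
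$$
This pairing is symmetric by Weil reciprocity. The dual of $A_0$ is $\Div^0(Z)\otimes\Ql$, and $r_{0,c}$ is the functional $D\mapsto D(c)$. Lemma \ref{lem:head}(2) now reads
\begin{equation}\label{eqn:xi}
\langle D,\xi_c(w)\rangle=\pm\{D,c-o\}(w),\qquad D\in\Div^0(Z).
\end{equation}

We use two facts about the Siegel units $g_u$ on $Y(N)$ \cite[Ch.~2]{KL}. They span the modular units, modulo constants and tensored with $\Q$. At a cusp where $u=\zeta^bq^{a/N}$ with $0\le a<N$, the unit $g_u$ has order $B_2(a/N)/2$ in $q$. Up to a root of unity, its leading coefficient there is $1-\zeta^b$ if $a=0$, and $1$ otherwise.

\begin{prop}\label{prop:units}
\begin{enumerate}
\item If $D,D'\in\Div^0(Z_0)$, then $\{D,D'\}=1$.
\item The map $D\mapsto\{D,\infty-o\}$ is an isomorphism $\Div^0(Z_0)\to\Z[\bmu_N]^\times\otimes\Q$.
\item Let $S$ be admissible and $p\in S$. There is an endomorphism $\lambda_p$ of $\Div^0(Z_0)$, all of whose complex eigenvalues have absolute value less than $1$, such that
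$$
\{D,b_p-o\}=\{\lambda_pD,\infty-o\}.
$$
\end{enumerate}
\end{prop}

\begin{proof}
For $\psi\in\Psi_1$ put $g_\psi=\prod_{t\ne0}g_{tP}^{-\psi(t)}$. As in Proposition \ref{prop:high}, the map $\psi\mapsto\operatorname{div}g_\psi$ is an isomorphism $\Psi_1\to\Div^0(Z_0)$. At the cusp $(x,y)$ we have, in additive notation,
$$
\lead g_\psi=\sum_{t\ne0,\ ty=0}\psi(t)\,c_1(\zeta^{tx}).
$$
This sum is empty on $Z_0$, which proves (1). At $\infty$ it is $c_1(\psi)$, so (2) follows from Lemma \ref{lem:cyc}.

At $b_p$ the sum runs over the multiples $t$ of $N'$. For $\psi=\psi_\chi$ it lies in the $\chi$-eigenspace of $\Z[\bmu_N]^\times\otimes\C$, which is the line spanned by $c_1(\psi_\chi)$. So $\lambda_p$ exists, and its eigenvalues are ratios of regulators. The regulator at $b_p$ is
$$
\sum_{j\ge1}\frac1j\sum_{N'\mid t}\psi_\chi(t)\zeta^{jt}
=\frac1{N'}\sum_{j\ge1}\frac1j\sum_{\substack{a\bmod N\\ a\equiv j\ (p^e)}}\chi(a).
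$$
This vanishes unless $\chi$ is induced from a character $\chi'$ modulo $p^e$. In that case it equals $\varphi(N')L(1,\chi')/N'$. Dividing by $L(1,\chi)$ gives the eigenvalue
$$
\prod_{\substack{p'\mid N'\\ p'\text{ prime}}}\frac{p'-1}{p'-\chi'(p')}.
$$
Every factor has absolute value at most $1$, with equality only when $\chi'(p')=1$. The character $\chi'$ is even and nontrivial. By admissibility, $\chi'(p')\ne1$ for some $p'$.
\end{proof}

For $p^e\,\|\,N$, call a cusp $(x,y)$ {\em $p$-pure} if either $p\nmid y$ or $p^e\mid y$. Put $\varepsilon_p=0$ in the first case and $\varepsilon_p=1$ in the second, and extend $\varepsilon_p$ linearly to divisors. The cusps in $Z\cup\{\infty\}$ are $p$-pure for every $p\mid N$.

\begin{prop}\label{prop:val}
Each $\{D,D'\}$ has the form $\epsilon\prod_{p\mid N}p^{v_p(D,D')}$ with $\epsilon\in\Z[\bmu_N]^\times\otimes\Q$. For each $p\mid N$ there is $\kappa_p\in\Q^\times$ such that
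$$
v_p(D,D')=\kappa_p\,\varepsilon_p(D)\,\varepsilon_p(D')
$$
whenever $D$ and $D'$ are supported on $p$-pure cusps.
\end{prop}

\begin{proof}
On $Y(N)$ write $g_D=\prod_ug_u^{\nu(u)}$, up to a constant. By averaging we may assume that $\nu$ is invariant under $\Gamma_1(N)/\Gamma(N)$. Modulo units, $1-\eta$ equals $p^{1/\varphi(p^j)}$ if $\eta$ has order $p^j$, and it is trivial if the order of $\eta$ is not a prime power. This proves the first claim.

It also shows that the exponent of $p$ in $\lead_cg_D$ depends only on the subgroup $\bmu_{p^e}\subset E[p^e]$ at a cusp of $Y(N)$ above $c$. If $\varepsilon_p(c)=1$, this subgroup is the $p$-primary part of $\langle P\rangle$. If $\varepsilon_p(c)=0$, it is a complement to that part, and $\Gamma_1(N)$ permutes the complements transitively. So on $p$-pure cusps the exponent depends only on $\varepsilon_p(c)$. The symmetric form $v_p$ therefore vanishes when $\varepsilon_p(D')=0$, and it is a multiple of $\varepsilon_p\otimes\varepsilon_p$.

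To see that $\kappa_p\ne0$, consider the unit
$$
g=\frac{\Delta(\tau)^p\,\Delta(p^{e-1}\tau)}{\Delta(p\tau)\,\Delta(p^e\tau)^p}
$$
on $Y_0(p^e)$. At a cusp with denominator $p^i$, the order of $\Delta(d\tau)$ is proportional to $\gcd(p^i,d)^2/d$. For $0<i<e$ the order of $g$ is thus proportional to
$$
p+p^{2i-e+1}-p-p\cdot p^{2i-e}=0 .
$$
So the divisor of $g$ on $X_1(N)$ is supported on $p$-pure cusps. The leading coefficient of $g$ at $\infty$ is $1$. By $\Delta(-1/\tau)=\tau^{12}\Delta(\tau)$, its leading coefficient at $o$ is $p^{12(pe-e+2)}$. Hence $v_p(\operatorname{div}g,\infty-o)\ne0$.
\end{proof}

\section{Galois representation of $\fk$}

Assume that $S$ is admissible.

\subsection{Reduction to the motivic Lie algebra}

If $p\mid N$ and $p\notin S$, then $\varepsilon_p$ vanishes on $Z$. By Proposition \ref{prop:val}, the elements $\{D,c-o\}$ with $D\in\Div^0(Z)$ and $c\in Z\cup\{\infty\}$ therefore lie in $\Gamma_S$. By \eqref{eqn:xi} and Proposition \ref{prop:high}, the pair $(D_w,h(w))$ depends only on the image of $w$ in $H_1(\fk)$. Since $\Gr\fk$ is free, this defines a homomorphism
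$$
\rho':\Gr\fk=\bL(H_1(\fk))\longrightarrow\Der\bL(A)\ltimes\bL(A).
$$
The two composites
\begin{equation}\label{eqn:square}
\Gr\fw\to\Gr\fg_N\xrightarrow{\ \rho\ }\Der\bL(A)\ltimes\bL(A),
\qquad \rho'\circ\Gr\pi
\end{equation}
agree in degree one, and so they are equal. If we give $A_n$ the weight $n+1$, then $\rho'$ preserves weights. All spaces below are finite dimensional in each weight.

\subsection{Injectivity}

\begin{prop}\label{prop:inj}
The homomorphism $\rho'$ is injective.
\end{prop}

\begin{proof}
Write
$$
H_1(\fk)=\Sigma\oplus\bigoplus_{p\in S}\Ql\tau_p .
$$
Here $\Sigma$ is the annihilator of $S\subset\Gamma_S$, and $\tau_p$ is the weight one functional that gives the exponent of $p$.

Put $y_p=r_{0,b_p}\in A_0$. The $y_p$ are linearly independent. Let $B$ be the quotient of $A$ by their span. Its weight one part is dual to $\Div^0(Z_0)\otimes\Ql$. By Propositions \ref{prop:high} and \ref{prop:units}(2), the head map induces an isomorphism $\Sigma\to B$. We use it to identify $B$ with $\Sigma$.

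Filter $\bL(A)$ by the least degree in the letters $y_p$. The associated graded is $\bL(\Sigma,y_p\mid p\in S)$. We compute the leading terms of the generators.

By Proposition \ref{prop:val}, $\xi_c(\tau_p)=\pm\kappa_p\varepsilon_p(c)y_p$ for $c\in Z\cup\{\infty\}$. The only cusp of $Z$ with $\varepsilon_p=1$ is $b_p$, and $[y_p,y_p]=0$. Hence
$$
\rho'(\tau_p)=(0,\pm\kappa_py_p).
$$

Now let $\sigma\in\Sigma$. By Proposition \ref{prop:units}(1), $\xi_c(\sigma)$ lies in the span of the $y_p$ when $c\in Z_0$. By Proposition \ref{prop:units}(3), the image of $\xi_{b_p}(\sigma)$ in $B$ is $\lambda_p^*\sigma$. Here $\lambda_p^*$ is the transpose of $\lambda_p$ in weight one, and zero in higher weights. So the leading term of $\rho'(\sigma)$ is $(D^0_\sigma,\sigma)$, where
$$
D^0_\sigma(\Sigma)=0,\qquad D^0_\sigma(y_p)=[y_p,\lambda_p^*\sigma].
$$

Let $\rho^0$ be the homomorphism defined by these leading terms. Suppose that $x\ne0$, and that $x_j$ is its component of least degree $j$ in the $\tau_p$. Then $\rho'(x)$ has filtration at least $j$, and its class in degree $j$ is $\rho^0(x_j)$. It is thus enough to show that $\rho^0$ is injective in each degree $j$.

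The part with $j=0$ is $\bL(\Sigma)$. There the second component of $\rho^0$ is the identity by \eqref{eqn:bracket}, because each $D^0_\sigma$ kills $\Sigma$.

By Lazard elimination, the part with $j>0$ is the free Lie algebra on $\bigoplus_pT(\Sigma)\cdot\tau_p$. It maps to the free Lie algebra on $\bigoplus_pT(\Sigma)\cdot y_p$. For $t\in T(\Sigma)$ we have
$$
[(D^0_\sigma,\sigma),(0,t\cdot y_p)]=\big(0,\ (\sigma\otimes t-t\otimes\lambda_p^*\sigma)\cdot y_p\big).
$$
So $\rho^0(t\cdot\tau_p)=(0,\pm\kappa_p\,\Theta_n(t)\cdot y_p)$ for $t\in\Sigma^{\otimes n}$, where $\Theta_0=1$ and
$$
\Theta_n=(1-\Lambda_n)(1\otimes\Theta_{n-1}),\qquad
\Lambda_n(\sigma\otimes t)=t\otimes\lambda_p^*\sigma .
$$
Now $\Lambda_n^n=(\lambda_p^*)^{\otimes n}$. This operator is defined over $\Q$, and its complex eigenvalues have absolute value less than $1$ by Proposition \ref{prop:units}(3). Hence $1-\Lambda_n$ is invertible, and by induction so is $\Theta_n$. Thus $\rho^0$ takes a set of free generators to a set of free generators. It is injective for $j>0$ as well.
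\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eqn:square}, the kernel of $\Gr\fw\to\Gr\fg_N$ lies in the kernel of $\rho'\circ\Gr\pi$. By Proposition \ref{prop:inj}, this is the kernel of $\Gr\pi$.
\end{proof}

\begin{remark}
For $S=\emptyset$ all the derivations $D_w$ vanish. Then $\rho'$ is an isomorphism $\Gr\fk_{N,\emptyset}\to\bL(A)$, where $A$ is dual to the Eisenstein series of weight at least two whose constant terms vanish outside $Z_0$. So on $Y_1(N)$ the head of an iterated commutator is the iterated commutator of the heads. On $\Gm-\bmu_N$ one gets the Ihara bracket in its place, and the extra terms of that bracket produce the relations.
\end{remark}

\section{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
(1) Consider a nonzero Lie polynomial in the given elements, and let $d$ be its lowest degree. It lies in $L^d\fw$. Its class in $\Gr^d\fk$ is nonzero, since $\Gr\fk$ is free on $H_1(\fk)$. By Theorem \ref{thm:main}, its class in $\Gr^d\fg_N$ is nonzero. The same argument applies to the image, under a section, of an element of $L^d\fk$ not in $L^{d+1}\fk$.

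(2) For a prounipotent group with Lie algebra $\mathfrak n$, the coradical graded of the coordinate ring is dual to the enveloping algebra of $\Gr\mathfrak n$. So Theorem \ref{thm:main} is dual to the inclusion $\Gr^C\cO(\cK)\subset\Gr^C\cO(\cW_N)$ inside $\Gr^C\cO(\cW)$.

(3) Let $\mathfrak n$ be the kernel of $\fw\to\fg_N$. We first show that $\pi(\mathfrak n)\subset L^3\fk$. Decompose $\mathfrak n$ under a Levi subgroup of the proalgebraic completion of $G_F$. Only the isotypic components of type $\Ql(m)$ with $m\ge1$ can have nonzero image in $\fk$. Let $x$ lie in one of them.

By Theorem \ref{thm:main} in degree one, $x$ maps to zero in $H_1(\fk)$. If $m=1$, this gives $\pi(x)=0$. If $m\ge2$, Soul\'e's theorem says that the $\Ql(m)$-isotypic part of $H_1(\fw)$ injects into $H_1(\fk)$, and so $x\in L^2\fw$. Theorem \ref{thm:main} in degree two then gives $\pi(x)\in L^3\fk$.

Now let $K$ be the subgroup of the whole proalgebraic completion that acts trivially on the groupoid. It acts trivially on $\Ql(1)$, so it maps into $\cK$. The quotient $K/(K\cap\cW)$ is proreductive, so $K$ and $K\cap\cW$ have the same image in $\cK$. Hence $K$ acts trivially on every object killed by $L^3\fk$. By tannakian duality, such an object lies in the category generated by the rings $\cO(\cG_{c,c'})$.
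\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
For each $p^e\,\|\,N$ the group $(\Z/p^e)^\times/\{\pm1\}$ is cyclic. By the Chinese remainder theorem and Dirichlet's theorem, infinitely many primes $q\ge5$ not dividing $N$ generate all of these groups. For such $q$, the set of primes dividing $N$ is admissible in level $Nq$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo}
A.~Borel: {\em Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 7 (1974), 235--272.

\bibitem{Br1}
F.~Brown: {\em Mixed Tate motives over $\Z$}, Ann. of Math. 175 (2012), 949--976.

\bibitem{Br2}
F.~Brown: {\em Multiple modular values and the relative completion of the fundamental group of $\mathcal M_{1,1}$}, {\sf [arXiv:1407.5167]}.

\bibitem{De}
P.~Deligne: {\em Le groupe fondamental unipotent motivique de $\Gm-\bmu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES 112 (2010), 101--141.

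\bibitem{DG}
P.~Deligne \& A.~B.~Goncharov: {\em Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 38 (2005), 1--56.

\bibitem{Go}
A.~B.~Goncharov: {\em The dihedral Lie algebras and Galois symmetries of $\pi_1^{(l)}(\mathbb P^1-(\{0,\infty\}\cup\mu_N))$}, Duke Math. J. 110 (2001), 397--487.

\bibitem{Ha}
R.~Hain: {\em The Hodge--de Rham theory of modular groups}, in Recent Advances in Hodge Theory, Cambridge Univ. Press (2016), {\sf [arXiv:1403.6443]}.

\bibitem{HM}
R.~Hain \& M.~Matsumoto: {\em Universal mixed elliptic motives}, J. Inst. Math. Jussieu 19 (2020), 663--766.

\bibitem{Hi}
M.~Hirose: {\em Mixed Tate motives and cyclotomic multiple zeta values of level $2^n$ or $3^n$}, preprint, 2024.

\bibitem{Ho}
E.~Hopper: {\em Polylogarithm variations and motivic extensions of $\Q$ by $\Q(m)$}, {\sf [arXiv:2208.01153]}.

\bibitem{HK}
A.~Huber \& G.~Kings: {\em Degeneration of $\ell$-adic Eisenstein classes and of the elliptic polylog}, Invent. Math. 135 (1999), 545--594. Numbering as in {\sf [arXiv:math/9712295]}.

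\bibitem{HW}
A.~Huber \& J.~Wildeshaus: {\em Classical motivic polylogarithm according to Beilinson and Deligne}, Doc. Math. 3 (1998), 27--133; correction, 297--299.

\bibitem{Ki}
G.~Kings: {\em Eisenstein classes, elliptic Soul\'e elements and the $\ell$-adic elliptic polylogarithm}, in The Bloch--Kato Conjecture for the Riemann Zeta Function, Cambridge Univ. Press (2015), {\sf [arXiv:1304.7161]}.

\bibitem{KL}
D.~Kubert \& S.~Lang: {\em Modular Units}, Grundlehren Math. Wiss. 244, Springer, 1981.

\bibitem{KRS}
A.~Kupers, D.~Rudenko \& I.~Sierra: {\em Mixed Tate motives over number fields}, {\sf [arXiv:2608.26392]}.

\bibitem{Ri}
K.~Ribet: {\em Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. 601, Springer (1977), 17--51.

\bibitem{Sh}
R.~Sharifi: {\em A reciprocity map and the two-variable $p$-adic $L$-function}, Ann. of Math. 173 (2011), 251--300.

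\bibitem{So}
C.~Soul\'e: {\em On higher $p$-adic regulators}, Lecture Notes in Math. 854, Springer (1981), 372--401.

\end{thebibliography}
\end{document}
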